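\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clt}{\mathcal{T}}
\newcommand{\clw}{\mathcal{W}}
\newcommand{\cly}{\mathcal{Y}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\he}{H^2_{\mathcal{E}}(\mathbb{D}^n)}
\newcommand{\hw}{H^2_{\mathcal{W}}(\mathbb{D}^n)}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\newtheorem{Question}{\sc Question}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

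\begin{document}

\title[Almost Beurling quotient modules]{Almost Beurling quotient modules on the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{Q}$ be a quotient module of a vector-valued Hardy space over $\mathbb{D}^n$, $n\geq 2$, and let $D_i$ be the defect operator of $P_{\mathcal{Q}}M_{z_i}|_{\mathcal{Q}}$. Bhattacharjee, Das, Debnath and Sarkar proved that $\mathcal{Q}^\perp$ is the range of an isometry commuting with the shifts exactly when $D_iD_j=0$ for $i\neq j$. We extend this to a two-sided estimate that holds for every quotient module:
\[
\frac13\max_{i\neq j}\|D_iD_j\|\leq \inf_{\Phi}\max_i\|M_{z_i}\Phi-\Phi M_{z_i}\|\leq 400\,n\max_{i\neq j}\|D_iD_j\|,
\]
where $\Phi$ runs over the isometries from Hardy spaces onto $\mathcal{Q}^\perp$. The linear growth in $n$ cannot be improved, even for scalar-valued functions. The upper bound comes from a stability theorem for arbitrary commuting isometries with nonzero joint cokernel. Applications to Brehmer tuples and to factorizations of inner functions are included.
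\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a Hilbert space $\cle$, let $\he$ be the Hardy space of power series $\sum_{\alpha\in\Z_+^n}a_\alpha z^\alpha$ on the polydisc with $a_\alpha\in\cle$ and $\sum\|a_\alpha\|^2<\infty$. The shifts $M_{z_1},\ldots,M_{z_n}$ on $\he$ are \textit{doubly commuting} isometries: they commute, and $M_{z_j}^*$ commutes with $M_{z_i}$ for $i\neq j$. A \textit{submodule} is a closed subspace invariant under the shifts, and a \textit{quotient module} is the orthogonal complement of a submodule. The isometries $H^2_{\clf}(\D^n)\to\he$ that commute with the shifts are the multiplication operators $M_\Theta$ by \textit{inner} functions. A quotient module $\clq$ is a \textit{Beurling quotient module} if $\clq^\perp$ is the range of such an isometry.

For $n=1$ every quotient module is of this kind, by the Beurling-Lax-Halmos theorem \cite{NF}. From now on $n\geq 2$, and then the Beurling property is a strong restriction. Mandrekar \cite{Mand}, and in general Sarkar, Sasane and Wick \cite{SSW}, showed that it holds if and only if the restrictions of the shifts to $\clq^\perp$ doubly commute. A criterion on $\clq$ itself was found in \cite{BDDS}. Put
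\[
C_{z_i}=P_{\clq}M_{z_i}|_{\clq}\quad\text{and}\quad D_i=(I_{\clq}-C_{z_i}^*C_{z_i})^{\frac12}\qquad(i=1,\ldots,n).
\]

\begin{thm}[Bhattacharjee, Das, Debnath and Sarkar]\label{thm: BDDS}
A quotient module $\clq$ of $\he$ is a Beurling quotient module if and only if $D_i^2D_j^2=0$ for all $i\neq j$.
\end{thm}

Since then, Debnath, Pradhan and Sarkar \cite{DPS} have constructed characteristic functions for the tuples that arise in this way, and Das and Rastogi \cite{DR} have carried the theorem over to infinitely many variables. Further relations between the defect operators and the cross commutators on $\clq^\perp$ are given by Debnath and Sarkar \cite{DS}. These characterizations all rest on exact identities, which an arbitrarily small perturbation of $\clq$ can destroy (see Section \ref{sec: sharp}). This suggests the following question.

\begin{Question}\label{Q: 1}
What do the norms of the products $D_iD_j$ measure when they are not zero?
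\end{Question}

They do not control the distance from $P_{\clq}$ to the projections onto Beurling quotient modules (Example \ref{ex: point}). We show that they measure how nearly an isometry with range $\clq^\perp$ can commute with the shifts. For $b\geq0$, call an isometry $\Phi:H^2_{\clf}(\D^n)\to\he$ \textit{$b$-inner} if
\[
\|M_{z_i}\Phi-\Phi M_{z_i}\|\leq b\qquad(i=1,\ldots,n).
\]
Thus the $0$-inner isometries are those given by inner functions. Define
\[
\eps(\clq)=\max_{i\neq j}\|D_iD_j\|,\qquad
\beta(\clq)=\inf\{b:\clq^\perp\text{ is the range of a $b$-inner isometry}\}.
\]
Our answer to Question \ref{Q: 1} is as follows.

\begin{thm}\label{thm: main}
Let $\clq$ be a quotient module of $\he$, let $\cls=\clq^\perp$, and let $\clw=\cls\ominus\overline{z_1\cls+\cdots+z_n\cls}$. Then $\cls$ is the range of a $400n\eps(\clq)$-inner isometry defined on $\hw$. Moreover,
\[
\frac{\eps(\clq)}{3}\leq\sqrt{1+\eps(\clq)}-1\leq\beta(\clq)\leq400\,n\,\eps(\clq).
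\]
\end{thm}

Theorem \ref{thm: BDDS} is the case $\eps(\clq)=0$. The lower bound shows that the power of $\eps(\clq)$ in the upper bound is the right one. In Section \ref{sec: sharp} we show that the dependence on $n$ is also right: $400n$ cannot be replaced by any number smaller than $(n-1)/16$, even if $\cle=\mathbb{C}$ and $\cls$ is generated by one homogeneous polynomial. We do not determine the best numerical constant.

The upper bound is a special case of a result in which no Hardy space, and no purity, is assumed.

\begin{thm}\label{thm: isometries}
Let $R_1,\ldots,R_n$ be commuting isometries on a Hilbert space $\cls$ such that $\clw=\bigcap_i\ker R_i^*\neq\{0\}$. Suppose that $\eps>0$ and $\|R_j^*R_i-R_iR_j^*\|\leq\eps$ for all $i\neq j$. Then there is a unitary $U:\hw\to\cls$ with
\[
\|R_iU-UM_{z_i}\|\leq400\,n\,\eps\qquad(i=1,\ldots,n).
\]
\end{thm}

This may be compared with known results on almost commuting operators. For pairs of self-adjoint matrices, Lin's theorem \cite{Lin} holds with the square root of the commutator as its rate \cite{KS}. For unitaries, one assumes that a winding number vanishes or passes to an infinite ampliation \cite{DHK,GS}. In Theorem \ref{thm: isometries} the rate is linear and the space is not enlarged.

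Both theorems are proved in Section \ref{sec: main}. The proof uses three older ideas. The first is Yang's fringe operator \cite{Yang}. The second is the use of slowly varying cutoffs, as in Berg's technique \cite{Berg}. The third is absorption by infinite direct sums, familiar from Voiculescu's theorem \cite{Voic}. The main new step is Lemma \ref{lem: collar}, which was suggested by the Berger-Coburn-Lebow model \cite{BCL}. There about $1/\eps$ errors, each of size $\eps$, are shown to add up to only $O(n\eps)$. Section \ref{sec: applications} gives quantitative forms of the two applications in \cite{BDDS}.

Hilbert spaces are complex and separable. We write $[A,B]=AB-BA$ and $[n]=\{1,\ldots,n\}$. The standard basis of $\Z^n$ is $e_1,\ldots,e_n$, and $\mathbf{1}=e_1+\cdots+e_n$. For $G\subseteq[n]$ we abbreviate $[n]\setminus G$ to $G^c$ and $G\cup\{j\}$ to $G\cup j$. Unitary equivalence of tuples is denoted by $\cong$, and $A^{(\infty)}$ is the direct sum of countably many copies of a tuple $A$.

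\section{Proofs of Theorems \ref{thm: main} and \ref{thm: isometries}}\label{sec: main}

We first pass from the quotient module to the submodule. The two identities in the next proof are taken from \cite[Section 2]{BDDS}.

\begin{lem}\label{lem: reduction}
Let $\clq$ be a quotient module of $\he$, $\cls=\clq^\perp$ and $R_i=M_{z_i}|_{\cls}$. Then $\|[R_j^*,R_i]\|=\|D_iD_j\|$ for all $i\neq j$.
\end{lem}

\begin{proof}
Let $A_i=P_{\cls}M_{z_i}|_{\clq}:\clq\to\cls$. Since $M_{z_i}$ is an isometry commuting with $M_{z_j}^*$,
\[
A_i^*A_i=D_i^2\quad\text{and}\quad[R_j^*,R_i]=P_{\cls}M_{z_i}P_{\clq}M_{z_j}^*|_{\cls}=A_iA_j^*.
\]
Hence $\|[R_j^*,R_i]\|=\|D_iA_j^*\|=\|A_jD_i\|=\|D_jD_i\|$.
\end{proof}

\textsf{In Lemmas \ref{lem: faces}--\ref{lem: tubes}, the tuple $R$, the spaces $\cls$, $\clw$ and the number $\eps$ are as in Theorem \ref{thm: isometries}, and $n\eps\leq1/100$.} Note that $\cls$ is infinite dimensional, because $R_1$ is a nonunitary isometry. We fix
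\[
\delta=n\eps,\qquad\tau=2n\eps^2,\qquad L=\Big\lceil\frac1{4\delta}\Big\rceil,\qquad N=2L+1,\qquad\kappa=\frac{\pi}{2L},
\]
so that
\begin{equation}\label{eqn: constants}
4\eps^2\leq\tau\leq\frac{\eps}{50},\qquad\tau\leq\delta^2,\qquad N\delta\leq0.53,\qquad\kappa\leq7\delta.
\end{equation}

For $G\subseteq[n]$, let $P_G$ be the projection of $\cls$ onto
\[
\clw_G=\bigcap_{i\in G}\ker R_i^*.
\]
Thus $\clw_\emptyset=\cls$ and $\clw_{[n]}=\clw$. For the shifts on a Hardy space, these subspaces correspond to the faces of the orthant $\Z_+^n$. The next lemma puts isometries on each face. It matters that some of its estimates are of the second order in $\eps$.

\begin{lem}\label{lem: faces}
For $G\subseteq[n]$ and $j\notin G$ there are isometries $V_j^G$ on $\clw_G$, with $V_j^\emptyset=R_j$, such that the following hold.
\begin{enumerate}
\item $\clw_G=\clw_{G\cup j}\oplus V_j^G\clw_G$, and $\|V_j^G-R_j|_{\clw_G}\|\leq2\delta$.
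\item $\|[V_j^G,V_k^G]\|\leq4\tau$ for $j,k\notin G$.
\item For distinct $j,k\notin G$, the operator
\[
B_{jk}^G=V_j^G|_{\clw_{G\cup k}}-V_j^{G\cup k}:\clw_{G\cup k}\to\clw_G
\]
satisfies $\|B_{jk}^G\|\leq2\eps$ and $\|(I-P_{G\cup j})B_{jk}^G\|\leq7\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Delta=\sum_{i\in G}R_iR_i^*$, so that $\ker\Delta=\clw_G$. For $x\in\cls$, with all indices in $G$,
\[
\begin{split}
\|\Delta x\|^2&=\sum_i\|R_i^*x\|^2+\sum_{i\neq k}\Big(\|R_i^*R_k^*x\|^2+\langle[R_k^*,R_i]R_i^*x,R_k^*x\rangle\Big)\\
&\geq(1-(n-1)\eps)\langle\Delta x,x\rangle.
\end{split}
\]
So $\Delta$ has no spectrum in $(0,\frac12)$, and $I-P_G\leq2\Delta$. If $w\in\clw_G$ and $j\notin G$, then $R_i^*R_jw=[R_i^*,R_j]w$ for $i\in G$, and therefore
\begin{equation}\label{eqn: leak}
\|(I-P_G)R_jw\|^2\leq2\sum_{i\in G}\|R_i^*R_jw\|^2\leq\tau\|w\|^2.
\end{equation}

Consider the fringe operators $F_j^G=P_GR_j|_{\clw_G}$, $j\notin G$. The space $\clw_G$ is invariant under each $R_j^*$, so $(F_j^G)^*=R_j^*|_{\clw_G}$. Hence the $F_j^G$ commute, and $\ker(F_j^G)^*=\clw_{G\cup j}$. By \eqref{eqn: leak} we have $(1-\tau)I\leq|F_j^G|\leq I$. Thus $V_j^G:=F_j^G|F_j^G|^{-1}$ is an isometry with the same range as $F_j^G$, and
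\begin{equation}\label{eqn: polar}
\|V_j^G-F_j^G\|\leq\tau.
\end{equation}
This gives (2). It also gives (1), since $\tau+\sqrt\tau\leq2\delta$.

For (3), we omit the superscript $G$. Let $w\in\clw_{G\cup k}$ and $x\in\clw_G$ be unit vectors. By \eqref{eqn: leak},
\[
|\langle F_jw,F_kx\rangle|\leq|\langle R_k^*R_jw,x\rangle|+\tau\leq\eps+\tau.
\]
Together with \eqref{eqn: polar}, this shows that
\begin{equation}\label{eqn: cross}
\|V_k^*V_j|_{\clw_{G\cup k}}\|\leq\eps+3\tau.
\end{equation}
Put $y=V_k^*V_jw$. Then $V_jw=P_{G\cup k}V_jw+V_ky$ by (1), and $P_{G\cup k}F_jw=F_j^{G\cup k}w$. So \eqref{eqn: polar} gives
\[
\|B_{jk}w-V_ky\|=\|P_{G\cup k}V_jw-V_j^{G\cup k}w\|\leq2\tau,
\]
and $\|B_{jk}w\|\leq\eps+5\tau\leq2\eps$. Next, $V_k^*V_j^*V_jw=V_k^*w=0$, so $\|V_j^*y\|\leq4\tau$ by (2). Write $y=P_{G\cup j}y+V_jV_j^*y$ and apply \eqref{eqn: cross} with $j$ and $k$ interchanged. We get
\[
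\|V_j^*V_ky\|\leq(\eps+3\tau)^2+4\tau\leq5\tau.
\]
Hence $\|(I-P_{G\cup j})B_{jk}w\|=\|V_j^*B_{jk}w\|\leq7\tau$.
\end{proof}

We now attach to $\cls$ a collar on which the operators are exact shifts. For $m\in\Z_+^n$ and $0\leq\alpha\leq m$, let $G_m(\alpha)=\{i:\alpha_i<m_i\}$, and set
\[
\clh_m=\bigoplus_{0\leq\alpha\leq m}\clw_{G_m(\alpha)}.
\]
We write $(\alpha;w)$ for the vector $w$ placed in the summand with index $\alpha$. Define $R_{j,m}$ on $\clh_m$ and $\gamma_{k,m}:\clh_{m+e_k}\to\clh_m$ by
\[
R_{j,m}(\alpha;w)=\begin{cases}(\alpha+e_j;w)&\text{if }\alpha_j<m_j,\\(\alpha;V_j^{G_m(\alpha)}w)&\text{if }\alpha_j=m_j,\end{cases}
\]
and
\[
\gamma_{k,m}(\alpha;w)=\begin{cases}(\alpha;w)&\text{if }\alpha_k\leq m_k,\\(\alpha-e_k;V_k^{G_m(\alpha-e_k)}w)&\text{if }\alpha_k=m_k+1.\end{cases}
\]
By Lemma \ref{lem: faces}(1), $R_{j,m}$ is an isometry and $\gamma_{k,m}$ is unitary. If $m_j\geq1$, then $\ker R_{j,m}^*$ is the sum of the summands with $\alpha_j=0$. Also $\clh_0=\cls$ and $R_{j,0}=R_j$.

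For $0\leq s\leq m_i$, define the \textit{layer}
\[
\cll_{i,s}(m)=\operatorname{span}\{(\alpha;w):\alpha_i=s,\ w\in\clw_{G_m(\alpha)\cup i}\}\subseteq\clh_m.
\]
The condition on $w$ is automatic when $s<m_i$. For fixed $i$ and $m$, the layers are mutually orthogonal closed subspaces.

\begin{lem}\label{lem: layers}
Let $m\in\Z_+^n$ and $i,k\in[n]$.
\begin{enumerate}
\item $\gamma_{k,m}\cll_{i,s}(m+e_k)=\cll_{i,s}(m)$ if $s<m_i$, and also if $s=m_i$ and $k=i$.
\item If $k\neq i$ and $x\in\cll_{i,m_i}(m)$, then there is $x'\in\cll_{i,m_i}(m+e_k)$ with $\|x'\|=\|x\|$ and $\|x-\gamma_{k,m}x'\|\leq2\eps\|x\|$.
\end{enumerate}
\end{lem}

\begin{proof}
For $k=i$, part (1) is the first line in the definition of $\gamma_{k,m}$. For $k\neq i$, it holds because $\gamma_{k,m}$ is unitary and does not change $\alpha_i$.

In (2) we may treat each component $x=(\alpha;w)$ separately. If $\alpha_k<m_k$, take $x'=(\alpha;w)$. If $\alpha_k=m_k$, let $G=G_m(\alpha)$, and write $w=w'+V_k^{G\cup i}w''$ with $w'\in\clw_{G\cup\{i,k\}}$ and $w''\in\clw_{G\cup i}$. Take $x'=(\alpha;w')+(\alpha+e_k;w'')$. Then $\gamma_{k,m}x'-x=(\alpha;B_{ki}^Gw'')$, and Lemma \ref{lem: faces}(3) applies.
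\end{proof}

Put $\hat\clh=\clh_{N\mathbf{1}}$ and $\hat R_j=R_{j,N\mathbf{1}}$. For $K\subseteq[n]$, the same construction can be carried out on the face $\clw_K$. One uses the directions $j\in K^c$, and the spaces $\clw_{K\cup G}$ and isometries $V_j^{K\cup G}$ with $G\subseteq K^c$. Denote the resulting space and isometries by $\hat\clh^K$ and $\hat R_j^K$, $j\notin K$. In particular $\hat\clh^\emptyset=\hat\clh$ and $\hat\clh^{[n]}=\clw$. If we fix values $\alpha_i<N$ for all $i\in K$, the corresponding summands of $\hat\clh$ form a copy of $\hat\clh^K$, on which $\hat R_j$ acts as $\hat R_j^K$ for $j\notin K$.

The next lemma is the source of the linear rate.

\begin{lem}\label{lem: collar}
For each $K\subseteq[n]$ there is a unitary $\Gamma^K:\hat\clh^K\to\clw_K$ such that
\[
\|V_j^K\Gamma^K-\Gamma^K\hat R_j^K\|\leq26\delta\qquad(j\notin K).
\]
\end{lem}

\begin{proof}
For $K=[n]$ take the identity. We give the proof for $K=\emptyset$. It uses only the decomposition in Lemma \ref{lem: faces}(1) and parts (2) and (3) of that lemma. So it applies to every other $K$, with $|K^c|\leq n$ directions in place of $n$.

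Fix $j$. We first compute the error made in one step,
\[
E=R_{j,m}\gamma_{k,m}-\gamma_{k,m}R_{j,m+e_k}.
\]
If $k=j$, then $E=0$, as one checks in each of the cases $\alpha_j<m_j$, $\alpha_j=m_j$ and $\alpha_j=m_j+1$. Let $k\neq j$. Given $\alpha\leq m+e_k$, put $G=\{i\neq j,k:\alpha_i<m_i\}$, and let $\alpha'$ be $\alpha$ with its $j$-th and $k$-th entries replaced by $m_j$ and $m_k$. The definitions give
\begin{equation}\label{eqn: one step}
E(\alpha;w)=\begin{cases}
(\alpha';B_{jk}^Gw)&\text{if }(\alpha_j,\alpha_k)=(m_j,m_k),\\
-(\alpha';B_{kj}^Gw)&\text{if }(\alpha_j,\alpha_k)=(m_j-1,m_k+1),\\
(\alpha';[V_j^G,V_k^G]w)&\text{if }(\alpha_j,\alpha_k)=(m_j,m_k+1),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Write $E=E^{1}+E^{2}+E^{3}$ according to the first three lines. Each $E^r$ is an orthogonal sum over the remaining entries of $\alpha$. Hence $\|E^1\|,\|E^2\|\leq2\eps$ and $\|E^3\|\leq4\tau$.

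We widen the collar in the directions $1,\ldots,n,1,\ldots,n,\ldots$ in turn. For $t\geq0$, let $k(t)\in[n]$ be congruent to $t+1$ modulo $n$, and set
\[
m(0)=0,\quad m(t+1)=m(t)+e_{k(t)},\quad\Gamma_0=I_{\cls},\quad\Gamma_{t+1}=\Gamma_t\gamma_{k(t),m(t)}.
\]
Then $\Gamma_t:\clh_{m(t)}\to\cls$ is unitary and $m(nN)=N\mathbf{1}$. We take $\Gamma^\emptyset=\Gamma_{nN}$. Let $E_t^r=\Gamma_tE^r\Gamma_{t+1}^*$, where $E^r$ is formed with $k=k(t)$ and $m=m(t)$. Telescoping gives
\begin{equation}\label{eqn: telescope}
R_j-\Gamma_{nN}\hat R_j\Gamma_{nN}^*=\sum_{t<nN,\ k(t)\neq j}(E_t^1+E_t^2+E_t^3).
\end{equation}

For $s\geq0$, let $Z_{i,s}$ be the projection of $\cls$ onto $\Gamma_t\cll_{i,s}(m(t))$, where $t$ is any time with $m_i(t)>s$, or the time with $m_i(t)=s$ and $k(t)=i$. By Lemma \ref{lem: layers}(1), the choice of $t$ does not matter. Put $Z_{i,-1}=0$. For fixed $i$, the projections $Z_{i,s}$ are mutually orthogonal. From any time $t$, at most $n-1$ steps pass before a step is made in the direction $i$. So repeated use of Lemma \ref{lem: layers}(2) gives
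\begin{equation}\label{eqn: top layer}
\|(I-Z_{i,m_i(t)})\Gamma_tx\|\leq2n\eps\|x\|\qquad\big(x\in\cll_{i,m_i(t)}(m(t))\big).
\end{equation}

Now fix $t$ with $k=k(t)\neq j$, and write $m=m(t)$. The conditions on $\alpha$ in \eqref{eqn: one step} show that
\[
E_t^1=E_t^1Z_{k,m_k}\quad\text{and}\quad E_t^2=E_t^2Z_{j,m_j-1}.
\]
By Lemma \ref{lem: faces}(3), $E^1$ sends each unit vector to within $7\tau$ of $\cll_{j,m_j}(m)$, and $E^2$ sends each unit vector to within $7\tau$ of $\cll_{k,m_k}(m)$. Using \eqref{eqn: top layer} for the first of these layers, we obtain
\[
\|(I-Z_{j,m_j})E_t^1\|\leq7\tau+2n\eps\cdot2\eps=9\tau\quad\text{and}\quad\|(I-Z_{k,m_k})E_t^2\|\leq7\tau.
\]
Thus $E_t^1+E_t^2+E_t^3$ differs by at most $20\tau$ in norm from
\begin{equation}\label{eqn: blocks}
Z_{j,m_j}E_t^1Z_{k,m_k}+Z_{k,m_k}E_t^2Z_{j,m_j-1}.
\end{equation}

Fix $k\neq j$, and let $t$ run over the $N$ times $t<nN$ with $k(t)=k$. Both $m_j(t)$ and $m_k(t)$ increase strictly along these times. Hence the first terms in \eqref{eqn: blocks} have mutually orthogonal initial spaces and mutually orthogonal ranges, and their sum has norm at most $2\eps$. The same holds for the second terms. By \eqref{eqn: constants}, the norm of \eqref{eqn: telescope} is therefore at most
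\[
(n-1)(4\eps+20N\tau)\leq4\delta+40N\delta^2\leq26\delta.\qedhere
\]
\end{proof}

It remains to compare $\hat R$ with the shifts. For $n$-tuples $A$ and $A'$ of bounded operators, let
\[
d(A,A')=\inf_U\max_j\|UA_j-A_j'U\|,
\]
where $U$ runs over the unitaries between the underlying spaces. This is symmetric, satisfies the triangle inequality, and does not increase when a common direct summand is added. An isometry $J$ is a \textit{$\theta$-embedding} of $A$ in $A'$ if
\[
\|JA_j-A_j'J\|\leq\theta\quad\text{and}\quad\|JA_j^*-A_j'^*J\|\leq\theta\qquad(j\in[n]).
\]
The constants add under composition and are preserved under direct sums. We need three standard facts.

\begin{lem}\label{lem: embeddings}
Let $A$ and $A'$ be $n$-tuples of bounded operators.
\begin{enumerate}
\item Suppose that $J$ and all $A_j$, $A_j'$ are isometries, that $\|JA_j-A_j'J\|\leq\theta$, and that $J\ker A_j^*\subseteq\ker A_j'^*$ for all $j$. Then $J$ is a $\theta$-embedding.
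\item Let $J$ be a $\theta$-embedding of $A$ in $A'$, and let $B$ be the compression of $A'$ to $\ker J^*$. Then the inclusion of $\ker J^*$ is a $\theta$-embedding of $B$ in $A'$, and $d(A',A\oplus B)\leq2\theta$.
\item If $A^{(\infty)}$ has a $\theta$-embedding in $A'$, then $d(A',A'\oplus A)\leq4\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $x=x_0+A_jy$ with $x_0\in\ker A_j^*$, then
\[
(JA_j^*-A_j'^*J)x=A_j'^*(A_j'J-JA_j)y.
\]

(2) With respect to $\ran J\oplus\ker J^*$, both off-diagonal blocks of $A_j'$ have norm at most $\theta$. Also $\|J^*A_j'J-A_j\|\leq\theta$. Both assertions follow.

(3) By (2), $d(A',A^{(\infty)}\oplus B)\leq2\theta$ for some $B$. Since $A^{(\infty)}\oplus A\cong A^{(\infty)}$, we also have $d(A'\oplus A,A^{(\infty)}\oplus B)\leq2\theta$.
\end{proof}

Let $M$ denote the tuple of shifts on $\hw$. For $K\neq[n]$, put
\[
\Lambda_K=\{\alpha\in\Z^n:\alpha_i\geq0\text{ for }i\in K\},\qquad
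\cly_K=\overline{\operatorname{span}}\{z^\alpha\otimes x:\alpha\in\Lambda_K,\ x\in\cls\},
\]
the closure being taken in $L^2(\T^n)\otimes\cls$. Let $Y$ be the tuple of multiplications by $z_1,\ldots,z_n$ on the external direct sum $\cly=\bigoplus_{K\neq[n]}\cly_K$. Since $\dim\cls=\infty$, we have $Y^{(\infty)}\cong Y\oplus Y\cong Y$.

\begin{lem}\label{lem: stable}
$d(\hat R\oplus Y,M\oplus Y)\leq244\delta$.
\end{lem}

\begin{proof}
Let $\psi(s)$ be $0$ for $s\leq0$, $\kappa s$ for $0\leq s\leq L$, and $\pi/2$ for $s\geq L$. For $K\subseteq[n]$ and $\alpha\in\Z^n$, put
\[
\chi_K(\alpha)=\prod_{i\in K}\cos\psi(\alpha_i)\prod_{i\notin K}\sin\psi(\alpha_i).
\]
The vector $(\chi_K(\alpha))_K$ is a tensor product of $n$ unit vectors in $\mathbb{R}^2$. Replacing $\alpha$ by $\alpha+e_j$ rotates one factor through an angle of at most $\kappa$. Hence
\begin{equation}\label{eqn: partition}
\sum_K\chi_K(\alpha)^2=1,\qquad\sum_K|\chi_K(\alpha+e_j)-\chi_K(\alpha)|^2\leq\kappa^2.
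\end{equation}

We first embed $\hat R$ in $M\oplus Y$. Let $X_K$ be the operator on $\hat\clh$ that multiplies $(\alpha;w)$ by $\chi_K(\alpha-L\mathbf{1})$. By \eqref{eqn: partition}, $\sum_KX_K^2=I$, and the column operator $([X_K,\hat R_j])_K$ has norm at most $\kappa$. The range of $X_K$ involves only summands with $\alpha_i\leq N-2$ for all $i\in K$.

Choose an integer $p\geq2/\delta^2$. For $K\neq[n]$, define an isometry $\xi_K:\cls\to L^2(\T^{K^c})\otimes\cls$ by
\[
\xi_Kx=p^{-|K^c|/2}\sum_{\mu\in\{0,\ldots,p-1\}^{K^c}}z^{-\mu}\otimes R^\mu x,\qquad R^\mu=\prod_{j\notin K}R_j^{\mu_j}.
\]
For $j\notin K$, all but $2p^{|K^c|-1}$ terms cancel in $\xi_KR_jx-z_j\xi_Kx$. So $\|\xi_KR_j-z_j\xi_K\|=\sqrt{2/p}\leq\delta$. Let $\xi_{[n]}$ be the identity of $\clw$. For every $K\subseteq[n]$, define
\[
\Omega_K(\alpha;w)=z^{\alpha|_K}\,\xi_K\Gamma^K(\alpha|_{K^c};w)\qquad\text{if $\alpha_i<N$ for all $i\in K$},
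\]
and $\Omega_K=0$ on the other summands. This is a partial isometry from $\hat\clh$ into $\cly_K$, or into $\hw$ when $K=[n]$, and it is isometric on $\ran X_K$. On $\ran X_K$, the operator $\Omega_K\hat R_j-z_j\Omega_K$ vanishes if $j\in K$. If $j\notin K$, its norm there is at most
\[
\|\Gamma^K\hat R_j^K-V_j^K\Gamma^K\|+\|V_j^K-R_j|_{\clw_K}\|+\|\xi_KR_j-z_j\xi_K\|\leq29\delta,
\]
by Lemmas \ref{lem: collar} and \ref{lem: faces}(1). Hence
\[
J=(\Omega_KX_K)_K:\hat\clh\to\hw\oplus\cly
\]
is an isometry, and
\[
J\hat R_j-z_jJ=\big(\Omega_K[X_K,\hat R_j]\big)_K+\big((\Omega_K\hat R_j-z_j\Omega_K)X_K\big)_K
\]
has norm at most $\kappa+29\delta\leq36\delta$. If $\alpha_j=0$, then the components of $J(\alpha;w)$ with $j\notin K$ vanish, and those with $j\in K$ do not depend on $z_j$. Thus $J\ker\hat R_j^*\subseteq\ker(M_j\oplus Y_j)^*$. By Lemma \ref{lem: embeddings}(1), $J$ is a $36\delta$-embedding. If $B$ is the compression of $M\oplus Y$ to $\ker J^*$, then Lemma \ref{lem: embeddings}(2) gives
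\begin{equation}\label{eqn: split}
d(\hat R\oplus B,M\oplus Y)\leq72\delta.
\end{equation}

Next we embed $B$ in $Y$. By \eqref{eqn: partition} and Lemma \ref{lem: embeddings}(1), the map
\[
J':\hw\to\hw\oplus\cly,\qquad J'(z^\alpha\otimes w)=(\chi_K(\alpha)z^\alpha\otimes w)_K,
\]
is a $\kappa$-embedding of $M$ in $M\oplus Y$. For $0\leq\alpha\leq L\mathbf{1}$ and $w\in\clw$, we have $J(\alpha;w)=(z^\alpha\otimes w)\oplus0$. So if $f\oplus g\in\ker J^*$, the coefficients of $f$ vanish at these $\alpha$. At all other $\alpha\in\Z_+^n$ we have $\chi_{[n]}(\alpha)=0$, and hence $J'f\in\{0\}\oplus\cly$. It follows from Lemma \ref{lem: embeddings}(2) that $(J'\oplus I)|_{\ker J^*}$ is a $43\delta$-embedding of $B$ in $Y\oplus Y\cong Y$. Taking direct sums, $B^{(\infty)}$ also has a $43\delta$-embedding in $Y$. By Lemma \ref{lem: embeddings}(3), $d(Y,B\oplus Y)\leq172\delta$. Combining this with \eqref{eqn: split},
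\[
d(\hat R\oplus Y,M\oplus Y)\leq172\delta+d(\hat R\oplus B\oplus Y,M\oplus Y\oplus Y)\leq244\delta.\qedhere
\]
\end{proof}

The last lemma removes the summand $Y$. Here we use a nonzero vector of $\clw$.

\begin{lem}\label{lem: tubes}
$d(\hat R,\hat R\oplus Y)\leq28\delta$ and $d(M,M\oplus Y)\leq28\delta$.
\end{lem}

\begin{proof}
Since $Y^{(\infty)}\cong Y$ and $4\kappa\leq28\delta$, it suffices by Lemma \ref{lem: embeddings}(3) to find $\kappa$-embeddings of $Y$ in $\hat R$ and in $M$. Consider the disjoint tubes
\[
\clt_k=\{\alpha\in\Z_+^n:\alpha_k\geq N,\ \alpha_i<N\text{ for }i\neq k\}\qquad(k\in[n]).
\]
Fix a unit vector $w\in\clw$, and for $\alpha\in\clt_k$ put
\[
f_\alpha=\big(\alpha-(\alpha_k-N)e_k\,;\,(V_k^{[n]\setminus\{k\}})^{\alpha_k-N}w\big)\in\hat\clh.
\]
By Lemma \ref{lem: faces}(1), $w$ is orthogonal to the range of $V_k^{[n]\setminus\{k\}}$, so the vectors $f_\alpha$ are orthonormal. We have $\hat R_jf_\alpha=f_{\alpha+e_j}$ when $\alpha$ and $\alpha+e_j$ lie in the same tube, and $\hat R_j^*f_\alpha=0$ when $\alpha_j=0$. The vectors $z^\alpha\otimes w$ have the same properties with respect to $M$. Nothing else will be used, so we treat only $\hat R$.

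Let $a(s)=\cos\kappa s$ for $|s|\leq L$, and $a(s)=0$ otherwise. For $\alpha,\mu\in\Z^n$, put $a_\mu(\alpha)=\prod_ia(\alpha_i-L\mu_i)$. If $q\in\Z$ and $qL\leq s\leq(q+1)L$, the sequence $(a(s-rL))_{r\in\Z}$ has the entries $\cos\kappa(s-qL)$ and $\sin\kappa(s-qL)$ at $r=q$ and $r=q+1$, and is zero elsewhere. As in \eqref{eqn: partition}, it follows that
\begin{equation}\label{eqn: windows}
\sum_\mu a_\mu(\alpha)^2=1,\qquad\sum_\mu|a_\mu(\alpha+e_j)-a_\mu(\alpha)|^2\leq\kappa^2.
\end{equation}
If $\alpha\in\Lambda_K$, only indices $\mu\in\Lambda_K$ contribute. For $K\neq[n]$ and $\mu\in\Lambda_K$, consider the box
\[
\Pi_{K,\mu}=\{\alpha\in\Lambda_K:|\alpha_i-L\mu_i|\leq L\text{ for all }i\}.
\]
Each of its sides has at most $N$ points. It contains both $\alpha\in\Lambda_K$ and $\alpha+e_j$ whenever $a_\mu$ is nonzero at one of them.

For each $K\neq[n]$ choose $k_K\notin K$, and let $\{x_q\}$ be an orthonormal basis of $\cls$. There are countably many triples $(K,\mu,q)$, and the tubes are infinitely long. So we can choose $c(K,\mu,q)\in\Z^n$ such that the boxes $\Pi_{K,\mu}+c(K,\mu,q)$ are pairwise disjoint, each lies in the tube $\clt_{k_K}$, and on each the least value of the $i$-th coordinate is $0$ for all $i\neq k_K$. For $z^\alpha\otimes x_q\in\cly_K$, define
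\[
J(z^\alpha\otimes x_q)=\sum_{\mu:\ \alpha\in\Pi_{K,\mu}}a_\mu(\alpha)f_{\alpha+c(K,\mu,q)}.
\]
By \eqref{eqn: windows} and disjointness, $J:\cly\to\hat\clh$ is an isometry. The vectors
\[
(JY_j-\hat R_jJ)(z^\alpha\otimes x_q)=\sum_{\mu:\ \alpha+e_j\in\Pi_{K,\mu}}\big(a_\mu(\alpha+e_j)-a_\mu(\alpha)\big)f_{\alpha+e_j+c(K,\mu,q)}
\]
have norm at most $\kappa$ and are orthogonal for distinct $(K,\alpha,q)$. Thus $\|JY_j-\hat R_jJ\|\leq\kappa$.

Finally, $\ker Y_j^*$ is spanned by the vectors $z^\alpha\otimes x_q\in\cly_K$ with $j\in K$ and $\alpha_j=0$. For these, $j\neq k_K$, and $\alpha_j$ is the least $j$-th coordinate in any box $\Pi_{K,\mu}$ containing $\alpha$. So $\alpha+c(K,\mu,q)$ has $j$-th coordinate $0$. Hence $J\ker Y_j^*\subseteq\ker\hat R_j^*$, and Lemma \ref{lem: embeddings}(1) finishes the proof.
\end{proof}

We can now assemble the proofs of the two theorems.

\begin{proof}[Proof of Theorem \ref{thm: isometries}]
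Both $\hw$ and $\cls$ are separable and infinite dimensional. If $n\eps>1/100$, then any unitary between them will do, because $400n\eps>2$. Otherwise, Lemma \ref{lem: collar} with $K=\emptyset$ and Lemmas \ref{lem: stable} and \ref{lem: tubes} give
\[
\begin{split}
d(R,M)&\leq d(R,\hat R)+d(\hat R,\hat R\oplus Y)+d(\hat R\oplus Y,M\oplus Y)+d(M\oplus Y,M)\\
&\leq(26+28+244+28)\delta<400n\eps.
\end{split}
\]
Since the last inequality is strict, the required unitary exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Write $\eps=\eps(\clq)$ and $R_i=M_{z_i}|_{\cls}$. By Lemma \ref{lem: reduction}, $\eps=\max_{i\neq j}\|[R_j^*,R_i]\|$. If $\eps=0$, the $R_i$ doubly commute. Then $\cls=\Theta H^2_{\clf}(\D^n)$ for an inner function $\Theta$ by \cite{Mand,SSW}, and $M_\Theta$ identifies $\clf$ with $\clw$.

Suppose $\eps>0$, so that $\cls\neq\{0\}$. Let $s$ be the least order of vanishing at the origin of a nonzero function in $\cls$. All functions in $\overline{z_1\cls+\cdots+z_n\cls}$ vanish to order at least $s+1$, so $\clw=\bigcap_i\ker R_i^*\neq\{0\}$. Theorem \ref{thm: isometries} now provides a $400n\eps$-inner isometry of $\hw$ onto $\cls$.

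For the lower bound, let $\Phi$ be a $b$-inner isometry with range $\cls$. The operators $R_i'=\Phi M_{z_i}\Phi^*|_{\cls}$ are doubly commuting isometries, and $\|R_i-R_i'\|\leq b$. Let $i\neq j$. Since $[R_j^*,R_i]R_j=0$ and $R_i^*[R_j^*,R_i]=0$, the norm of $[R_j^*,R_i]$ is the supremum of $|\langle R_ix,R_jy\rangle|$ over $x\in\ker R_j^*$ and $y\in\ker R_i^*$ of norm at most one. For such vectors,
\[
|\langle R_ix,R_jy\rangle|\leq2b+|\langle R_i'x,R_j'y\rangle|=2b+|\langle R_j'^*x,R_i'^*y\rangle|\leq2b+b^2.
\]
Hence $b\geq\sqrt{1+\eps}-1$. This is at least $\eps/3$, because $\eps\leq1$.
\end{proof}

\section{Sharpness of the estimates}\label{sec: sharp}

In this section $\cle=\mathbb{C}$ and $M_j=M_{z_j}$. We test Theorem \ref{thm: main} on small perturbations of the submodule $z_1\cdots z_nH^2(\D^n)$.

\begin{thm}\label{thm: sharp}
For small $t>0$, let $\clq_t=H^2(\D^n)\ominus p_tH^2(\D^n)$, where $p_t$ is the homogeneous polynomial
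\[
p_t=z_1\cdots z_n\Big(1+t\sum_{i\neq j}\frac{z_i}{z_j}\Big).
\]
Then, as $t\to0$,
\[
\eps(\clq_t)=2t+O(t^2)\quad\text{and}\quad\frac{n-1}{8}\,t-O(t^2)\leq\beta(\clq_t)\leq(n-1)t+O(t^2).
\]
Consequently, the least constant $c_n$ such that $\beta(\clq)\leq c_n\eps(\clq)$ for all quotient modules over $\D^n$ satisfies $(n-1)/16\leq c_n\leq400n$.
\end{thm}

\begin{proof}
All implied constants may depend on $n$. Let $H=\sum_{i\neq j}M_iM_j^*$. The operator $\Sigma=M_{p_t}^*M_{p_t}$ is the Toeplitz operator with symbol $|p_t|^2$, so $\Sigma=I+2tH+O(t^2)$. For small $t$, the operator $\Phi=M_{p_t}\Sigma^{-1/2}$ is thus an isometry with range $p_tH^2(\D^n)$, and
\[
V_j:=\Phi^*M_j\Phi=\Sigma^{1/2}M_j\Sigma^{-1/2}=M_j+tE_j+O(t^2),
\]
where
\[
E_j=[H,M_j]=\sum_{i\neq j}M_iP_j,\qquad P_j=I-M_jM_j^*.
\]
Since $\|E_j\|\leq n-1$, this gives the upper bound for $\beta(\clq_t)$. For $k\neq j$ we have $[M_k^*,E_j]=[E_k^*,M_j]=P_jP_k$, so $[V_k^*,V_j]=2tP_jP_k+O(t^2)$. By Lemma \ref{lem: reduction}, $\eps(\clq_t)=2t+O(t^2)$.

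For the lower bound we construct a linear functional that detects $E=(E_1,\ldots,E_n)$. Let $u_d=\sum_{|\alpha|=d}z^\alpha$, so that $M_j^*u_d=u_{d-1}$ and $\|u_d\|^2=\binom{d+n-1}{d}$. Put $u=u_n$, $v=u_{n-1}$ and $\nu=\|v\|^2$. For an $n$-tuple $A$ of bounded operators on $H^2(\D^n)$, define
\[
\ell(A)=\re\sum_j\langle A_j\partial_ju,u\rangle,\qquad\partial_j=\partial/\partial z_j.
\]
We have $\|u\|^2\leq2\nu$ and
\[
\|\partial_ju\|^2\leq\sum_{|\alpha|=n-1}(\alpha_j+1)(\alpha_j+2)=2\binom{2n}{n-1}\leq8\nu.
\]
Therefore
\begin{equation}\label{eqn: norm of l}
|\ell(A)|\leq4n\nu\max_j\|A_j\|.
\end{equation}
Since $\sum_jz_j\partial_ju=nu$ and $\sum_j\partial_ju=(2n-1)v$, every bounded operator $X$ satisfies
\begin{equation}\label{eqn: l on commutators}
\ell\big([X,M_1],\ldots,[X,M_n]\big)=n\re\langle Xu,u\rangle-(2n-1)\re\langle Xv,v\rangle.
\end{equation}
Now $\langle Hu_d,u_d\rangle=n(n-1)\|u_{d-1}\|^2$ and $\|u_{n-2}\|^2=\nu/2$. Taking $X=H$, we find
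\begin{equation}\label{eqn: l of E}
\ell(E)=\tfrac12n(n-1)\nu.
\end{equation}

Let $b=\beta(\clq_t)+t^2$, which is $O(t)$. By the definition of $\beta$, there are doubly commuting isometries $V_j'$ on $H^2(\D^n)$ with $\|V_j'-V_j\|\leq b$. Put $A_j=V_j'-M_j$. Then
\[
\|A_j\|=O(t)\quad\text{and}\quad\|A_j-tE_j\|\leq b+O(t^2).
\]
Let $w$ be the normalization of the vector $\prod_j(I-V_j'V_j'^*)1$. Then $w=1+O(t)$ and $V_j'^*w=0$ for all $j$. Hence $Uz^\alpha=V'^\alpha w$ defines an isometry $U$ with $UM_j=V_j'U$. Put $X=U-I$. For every fixed polynomial $f$ we have $\|Xf\|=O(t)$, and so
\[
[X,M_j]f=A_jUf=A_jf+O(t^2),\qquad2\re\langle Xf,f\rangle=-\|Xf\|^2=O(t^2).
\]
By \eqref{eqn: l on commutators}, $\ell(A)=O(t^2)$. Then \eqref{eqn: norm of l} and \eqref{eqn: l of E} give
\[
\tfrac12n(n-1)\nu t=\ell(tE-A)+O(t^2)\leq4n\nu b+O(t^2),
\]
which is the lower bound for $\beta(\clq_t)$. The last assertion follows by letting $t\to0$ and using Theorem \ref{thm: main}.
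\end{proof}

The first paragraph of this proof also applies to $z_1z_2+t(z_1^2+z_2^2)$, regarded as a polynomial in $n$ variables. It gives $\eps=2t+O(t^2)$ and $\beta\leq t+O(t^2)$. So for every $n$, the lower bound $\sqrt{1+\eps}-1$ in Theorem \ref{thm: main} is attained to first order as $\eps\to0$.

The following example shows that Theorem \ref{thm: main} cannot be strengthened to say that $\clq$ is close to a Beurling quotient module.

\begin{ex}\label{ex: point}
Let $0<r<1$, and let $\clq$ be spanned by the Szeg\H{o} kernel at $(r,\ldots,r)$. Then $C_{z_i}=r$ for all $i$, so $\eps(\clq)=1-r^2$ is as small as we please. If $\clq'$ is a quotient module with $\|P_{\clq}-P_{\clq'}\|<1$, then $\clq'$ is one dimensional. Its compressed shifts are then scalars of modulus less than one, so $\eps(\clq')>0$. Thus $\|P_{\clq}-P_{\clq'}\|=1$ for every Beurling quotient module $\clq'$.
\end{ex}

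Theorem \ref{thm: main} can also be stated in terms of the products in Theorem \ref{thm: BDDS}. Since $\|D_iD_j\|^2$ is the spectral radius of $D_i^2D_j^2$, we have, for every $\cle$ and $\clq$,
\[
\beta(\clq)\leq400\,n\max_{i\neq j}\big\|(I_{\clq}-C_{z_i}^*C_{z_i})(I_{\clq}-C_{z_j}^*C_{z_j})\big\|^{\frac12}.
\]
In Example \ref{ex: point} these products have norm $(1-r^2)^2$, while $\beta(\clq)\geq(1-r^2)/3$. So the exponent $\frac12$ is optimal.

\section{Dilations and factorizations}\label{sec: applications}

As in \cite{BDDS}, a tuple $T=(T_1,\ldots,T_n)$ of commuting contractions is called a \textit{Brehmer tuple} if $T_i^{*s}\to0$ strongly as $s\to\infty$ for each $i$, and
\[
\sum_{G\subseteq[n]}(-1)^{|G|}T_GT_G^*\geq0,\qquad T_G=\prod_{i\in G}T_i.
\]
Let $\cld$ be the closed range of this positive operator. By \cite{CV,MV} (see \cite[Theorem 3.1]{BDDS}), a Brehmer tuple is unitarily equivalent to the compression of the shifts to a quotient module of $H^2_{\cld}(\D^n)$. Write $D_{T_i}=(I-T_i^*T_i)^{\frac12}$.

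\begin{cor}\label{cor: Brehmer}
Let $T$ be a Brehmer tuple, and let $\eps=\max_{i\neq j}\|D_{T_i}D_{T_j}\|$. Then there is a $400n\eps$-inner isometry $\Phi$ into $H^2_{\cld}(\D^n)$, whose range is a submodule, such that $T$ is unitarily equivalent to the compression of the shifts to $\ker\Phi^*$. Conversely, if $T$ has such a model with a $b$-inner isometry, then $\eps\leq2b+b^2$.
\end{cor}

\begin{proof}
Every quotient module $\clq$ that models $T$ has $\eps(\clq)=\eps$. Apply Theorem \ref{thm: main}.
\end{proof}

The case $\eps=0$ is the model theorem \cite[Theorem 3.2]{BDDS}.

Now let $\Theta$ be an inner function, $\cls_\Theta=\ran M_\Theta\subseteq\he$ and $\clq_\Theta=\cls_\Theta^\perp$. Let $\clm\subseteq\clq_\Theta$ be a closed subspace invariant under the compressed shifts. Then $\clq_\Theta\ominus\clm$ is a quotient module. It is shown in \cite[Section 4]{BDDS} that $\clm$ comes from a factorization of $\Theta$ into inner functions exactly when $\eps(\clq_\Theta\ominus\clm)=0$. Theorem \ref{thm: main} attaches an approximate factorization to every $\clm$.

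\begin{cor}\label{cor: factorization}
Let $\Theta$ and $\clm$ be as above, and let $b=400n\eps(\clq_\Theta\ominus\clm)$. Then $M_\Theta=\Phi\Psi$ for some $b$-inner isometries $\Phi$ and $\Psi$ with $\ran\Phi=\clm\oplus\cls_\Theta$.
\end{cor}

\begin{proof}
Theorem \ref{thm: main}, applied to $\clq_\Theta\ominus\clm$, gives a $b$-inner isometry $\Phi$ with range $\clm\oplus\cls_\Theta$. This range contains that of $M_\Theta$, so $\Psi=\Phi^*M_\Theta$ is an isometry and $\Phi\Psi=M_\Theta$. Since $M_\Theta$ commutes with the shifts,
\[
\Phi(M_{z_i}\Psi-\Psi M_{z_i})=(\Phi M_{z_i}-M_{z_i}\Phi)\Psi\qquad(i=1,\ldots,n).
\]
Hence $\Psi$ is $b$-inner.
\end{proof}

\end{document}
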